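# Flat descent for étale sheaves with arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every faithfully flat quasicompact morphism to an excellent scheme is of universal cohomological descent for all abelian étale sheaves. For torsion sheaves this is a known consequence of descent along proper surjections, which fails for general coefficients. It follows that the bounded below étale derived category, and the étale homotopy type before profinite completion, descend along such morphisms.

## 1. Introduction

### Main results

For a morphism of schemes $f\colon Y\to X$, write $Y^{\bullet+1}$ for its Čech nerve. Following Deligne and Saint-Donat [SGA4, Vbis], [Del, 5.3], we say that $f$ is of *universal cohomological descent* if the map
$$R\Gamma(X'_{\text{ét}},F)\longrightarrow \operatorname{Tot}R\Gamma\big((X'\times_XY^{\bullet+1})_{\text{ét}},F\big)$$
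is an equivalence for every $X$-scheme $X'$ and every abelian sheaf $F$ on $X'_{\text{ét}}$.

Étale coverings and finite surjections have this property, and hence so do fppf coverings. If one allows only torsion sheaves, proper base change adds all proper surjections to the list. A limit argument then gives all v-coverings, and in particular all fpqc coverings [BM, Theorem 5.4].

This route is closed for general coefficients. Let $X$ be a strictly local normal surface, and let $Y\to X$ be a resolution whose exceptional divisor is a cycle of rational curves. Let $F$ be the extension by zero of $\mathbb Q$ from the punctured spectrum. Then the left side above vanishes, while the right side has $H^2=\mathbb Q$. Nor can one reduce to the fppf case, because the finite type approximations of a flat covering need not have quasi-sections (Remark 4.5).

We show that descent along fpqc coverings nevertheless holds over every excellent base, for instance over every scheme of finite type over a field or over $\mathbb Z$.

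**Theorem 1.1.** *Let $X$ be an excellent scheme and let $f\colon Y\to X$ be faithfully flat and quasicompact. Then $f$ is of universal cohomological descent.*

Neither $Y$ nor $X'$ is assumed to be noetherian, and there is no condition on the characteristic.

**Corollary 1.2.** *Suppose in addition that $f$ is quasiseparated. Let $X'$ be a qcqs scheme over $X$ and put $Y'_\bullet=X'\times_XY^{\bullet+1}$.*

1. *Pullback is an equivalence of $\infty$-categories $D^+(X'_{\text{ét}},\mathbb Z)\to\operatorname{Tot}D^+(Y'_{\bullet,\text{ét}},\mathbb Z)$.*
2. *The protruncated étale homotopy type of $X'$ is the colimit of those of the $Y'_n$, taken in protruncated spaces.*

The closest earlier results all restrict either the coefficients or the covering. Bhatt and Mathew prove arc-descent for the cohomology of torsion sheaves [BM], and Hansen and Scholze prove descent for the torsion derived category [HS, Theorem 5.7]. Carchedi, Scherotzke, Sibilla and Talpo prove fpqc descent with coefficients in $\pi$-finite spaces [CSST]. Without profinite completion, descent of the homotopy type is known for smooth hypercoverings [Ber] and, for its condensed refinement, for integral hypercoverings [HHL+].

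Theorem 1.1 concerns Čech nerves. We make no claim about general fpqc hypercoverings.

### Technical outline

The only new case is the constant sheaf $\mathbb Q$. In the second section we compute its cohomology by functions on chains of specializations. It then suffices to show that the chains in $Y^{\bullet+1}$ over a fixed chain in $X$ form a rationally acyclic simplicial set.

One would like to contract this simplicial set by adding a generic lift of the chain. The difficulty is that products of lifts have many branches, and a branch can disappear after base change. In the third section we study a class of finite coverings whose sheets never disappear, and we construct an averaging operator for them.

The fourth section contains the main technical result, Proposition 4.1. It says that the branches of a flat algebra over a modification of the base contain such a covering. We prove it by passing to a generic surface, where ideas from Hochster's theory of solid algebras apply.

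In the fifth section we use de Jong's alterations to control the branches of all products at once, and we prove Theorem 1.1. The device of modifying the base to control nearby fibres is familiar from Orgogozo's work [Org]. The last section derives Corollary 1.2.

### Conventions

Excellent schemes are noetherian, and cohomology of sheaves is étale. We write $W_{(w)}$ for the strict localization of $W$ at a geometric point $w$.

A domain is *aic* if it is normal with algebraically closed fraction field. Localizations and prime quotients of aic domains are aic, and local aic domains are strictly henselian.

We use the following fact repeatedly [Bou, V, §2]. Let $A$ be a normal domain, and let $A^+$ be its integral closure in an algebraic closure of its fraction field. Then every homomorphism from $A$ to an algebraically closed field extends to $A^+$, and $\operatorname{Aut}(A^+/A)$ acts transitively on the extensions.

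## 2. Chains of Specializations

In this section $X$ is an excellent affine scheme, and all $X$-schemes are affine and of finite type.

**Definition 2.1.** An *$r$-chain* $\gamma$ in an $X$-scheme $Z$ is a sequence of surjections
$$A_r\to A_{r-1}\to\dots\to A_0$$
of $\mathcal O(Z)$-algebras, each of which is an aic domain integral over $\mathcal O(Z)$. We put $\Omega_i=\operatorname{Frac}A_i$. For $i\ge1$, we let $T_i$ be the localization of $A_i$ at the kernel of $A_i\to A_{i-1}$. Its residue field is $\Omega_{i-1}$. The isomorphism classes of chains form a simplicial set $\mathrm{Ch}_\bullet(Z)$.

These are the strings of morphisms in the Galois category of Barwick, Glasman and Haine [BGH], taken up to isomorphism. They are an étale version of the chains that index the adèles of Parshin and Beilinson.

**Construction 2.2.** Suppose we are given algebraically closed fields $\Omega_0,\dots,\Omega_r$ over $\mathcal O(Z)$. Suppose that for $i\ge1$ we are given a subalgebra $O_i$ that is integrally closed in $\Omega_i$, and an algebra map $O_i\to\Omega_{i-1}$. Let $A_i$ be the integral closure of $\mathcal O(Z)$ in $\Omega_i$.

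The induced maps $A_i\to A_{i-1}$ are surjective, since every monic polynomial over $\mathcal O(Z)$ splits over $A_i$. So we obtain a chain. Taking $O_i=T_i$ and restricting scalars makes chains functorial in $Z$.

**Proposition 2.3.** *There is a natural equivalence $R\Gamma(Z,\mathbb Q)\simeq\mathcal C^\bullet(Z)$, where $\mathcal C^r(Z)$ is the space of all functions $\mathrm{Ch}_r(Z)\to\mathbb Q$.*

*Proof.* Let $U\to Z$ be étale and let $\gamma$ be a chain in $Z$. The localization $T$ of $A_r$ at the kernel of $A_r\to A_0$ is strictly henselian. Hence a point of $U(\Omega_0)$ over $Z$ lifts uniquely to $U(T)$, and Construction 2.2 turns it into a chain in $U$. This identifies chains in $U$ with chains in $Z$ equipped with such a point.

Thus $\mathcal C^r$ is an étale sheaf. On $Z_{\text{ét}}$ it is the product, over the classes $\gamma$, of the direct images of $\mathbb Q$ from $\operatorname{Spec}\Omega_0^{\operatorname{Aut}\gamma}$. Each factor is an injective sheaf of $\mathbb Q$-vector spaces. So $\mathbb Q\to\mathcal C^\bullet$ induces a natural map $R\Gamma(Z,\mathbb Q)\to\mathcal C^\bullet(Z)$. Let $\mathcal K(Z)$ be its fibre, which lies in nonnegative degrees.

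Suppose that $Z$ is normal and connected. Every chain then extends, uniquely up to isomorphism, by a surjection $\mathcal O(Z)^+\to A_r$. So $\mathrm{Ch}_\bullet(Z)$ is contractible. We also have $R\Gamma(Z,\mathbb Q)=\mathbb Q$, because $\mathbb Q$ is the derived direct image of $\mathbb Q$ from the generic point. Hence $\mathcal K(Z)=0$.

Both functors satisfy descent along a finite surjection $Z'\to Z$. For $\mathcal C^r$, the part of the Čech nerve over $\gamma$ is the quotient of $Z'(A_r)^{\bullet+1}$ by $\operatorname{Aut}\gamma$. This is rationally acyclic because the set $Z'(A_r)$ of lifts is finite and nonempty.

Now suppose that $H^q\mathcal K$ vanishes on all $Z$ for $q<n$. Descent along the normalization $Z'\to Z$ embeds $H^n\mathcal K(Z)$ in $H^n\mathcal K(Z')=0$. The claim follows by induction. ∎

## 3. Spread Coverings

All schemes in this section are noetherian. We write $H^0(W)$ for the locally constant $\mathbb Q$-valued functions on $W$.

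**Recollection 3.1.** Let $C\to W$ be finite and let $w$ be a geometric point of $W$. Then $C\times_WW_{(w)}$ is the disjoint union of the schemes $C_{(c)}$, for $c$ in the fibre $C_w$. Every geometric point $w'$ of $W_{(w)}$ therefore gives a specialization map $\mathrm{sp}\colon C_{w'}\to C_w$.

**Definition 3.2.** A finite morphism $C\to W$ is *spread at $c$* if $C_{(c)}\to W_{(w)}$ is surjective. It is a *spread covering* if it is surjective and spread at every point. Equivalently, all fibres are nonempty and all specialization maps are surjective.

Spread coverings are stable under base change and under fibre products over $W$. If $C$ is spread at every point, then the image of a clopen subset of $C$ is closed and stable under generization, so it is clopen.

**Lemma 3.3.** *Let $W'\to W$ be proper and surjective with geometrically connected fibres, and let $C\to W$ be finite. If a closed subscheme $\Gamma\subseteq C\times_WW'$ is a spread covering of $W'$, then its image in $C$ is a spread covering of $W$.*

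*Proof.* We may assume that $W$ is strictly local, so that $W'$ is connected. Let $c$ be a closed point of the image. Then $\Gamma\cap(C_{(c)}\times_WW')$ is nonempty and clopen in $\Gamma$. It therefore surjects onto $W'$, and hence onto $W$. ∎

The sheets of a spread covering need not carry multiplicities that are compatible with specialization. One can still average over them.

**Lemma 3.4.** *Let $C\to W$ be a spread covering. For the spread coverings $D\to W$ there are linear maps*
$$\textstyle\int_C\colon H^0(C\times_WD)\to H^0(D)$$
*that are left inverse to pullback, natural in $D$, and compatible with automorphisms of the morphism $C\to W$.*

*Proof.* For $c,c'\in C_w$, write $c\sim c'$ if $\omega(c,d)=\omega(c',d)$ for all spread coverings $D$, all $d\in D_w$ and all $\omega\in H^0(C\times_WD)$. Put $Q_w=C_w/{\sim}$.

For $c\in C_{w'}$ and $d\in D_{w'}$ we have $\omega(c,d)=\omega(\mathrm{sp}\,c,\mathrm{sp}\,d)$. Specialization is surjective for $D$, so $c\sim c'$ holds if and only if $\mathrm{sp}\,c\sim\mathrm{sp}\,c'$. It is also surjective for $C$, so it induces a bijection $Q_{w'}\to Q_w$. Hence the function
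$$\Big(\int_C\omega\Big)(d)=\frac1{|Q_w|}\sum_{c\in Q_w}\omega(c,d)$$
is invariant under specialization, and thus locally constant. The other properties follow from the formula. ∎

**3.5.** Let $\Omega$ be an algebraically closed field and $W$ a connected $\Omega$-scheme of finite type. Let $F/\Omega$ be a field extension and $C\to W_F$ a spread covering. For a set $J$, put $M_J=\operatorname{Frac}(F^{\otimes_\Omega J})$.

For $j\in J$, let $C^{(j)}\to W_{M_J}$ be the base change of $C$ along the $j$-th embedding $F\to M_J$. For finite $J$, let $C_J$ be the fibre product of the $C^{(j)}$ over $W_{M_J}$. This is contravariant for injections of finite sets. We write $[n]=\{0,\dots,n\}$ and $[-1]=\emptyset$.

**Proposition 3.6.** *The complex $0\to H^0(C_{[-1]})\to H^0(C_{[0]})\to H^0(C_{[1]})\to\cdots$ is exact. More generally, given finitely many such data, the levelwise tensor product of the augmented semicosimplicial vector spaces $H^0(C_{[\bullet]})$ is exact.*

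*Proof.* Put $M=M_{\{*\}\sqcup\mathbb N}$. For every finite $J\subseteq\{*\}\sqcup\mathbb N$ the extension $M/M_J$ is regular. So base change to $M$ does not change $\pi_0(C_J)$.

Apply Lemma 3.4 to $C^{(*)}\to W_M$. For finite $J\subseteq\mathbb N$ we obtain maps
$$h_J\colon H^0(C_{\{*\}\sqcup J})\to H^0(C_J)$$
that are left inverse to pullback. They commute with inclusions and with permutations of $\mathbb N$, and hence with all injections of finite sets.

Letting the index $0$ play the role of $*$, we get $hd^0=\mathrm{id}$ and $hd^i=d^{i-1}h$ for $i\ge1$. So $h$ is a contracting homotopy. These identities are preserved by levelwise tensor products. ∎

## 4. Flat Algebras over a Modification

Let $(R,\mathfrak m,k)$ be an excellent normal local domain with fraction field $K$. A *model* is a normal integral scheme $P$, projective and birational over $R$, on which $\mathfrak m$ generates an invertible ideal. If $R$ is a field, we take $P=\operatorname{Spec}R$. We write $E=P\otimes_Rk$. This scheme is geometrically connected by Zariski's main theorem.

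**Proposition 4.1.** *Let $P$ be a model and $Y$ an affine $R$-scheme of finite type. Let $B_0$ be a flat local $R$-algebra with maximal ideal $\sqrt{\mathfrak mB_0}$. Let $\operatorname{Spec}B_0\to Y$ be an $R$-morphism, and let $\kappa$ be the residue field of the image of the closed point.*

*Let $\overline Y\to Y\times_RP$ be a finite morphism whose image contains that of $\operatorname{Spec}(B_0\otimes_RK)$. Then $C=\overline Y\times_Y\operatorname{Spec}\kappa$ has a closed subscheme that is a spread covering of $E_\kappa$.*

The proof needs two lemmas about pairs of elements of a ring. The first is in essence Hochster's construction of big Cohen–Macaulay algebras from solid algebras in dimension two [Hoc].

**Recollection 4.2.** Call a ring $A$ *solid* for two elements $s,t$ if the open subscheme $D(s)\cup D(t)$ of $\operatorname{Spec}A$ is not affine. This holds if $H^2_{(s,t)}(A)\neq0$. A filtered colimit of solid rings is solid [Sta, 01Z6]. If $A\to A'$ is integral and surjective on spectra, then $A$ is solid if and only if $A'$ is [Sta, 05YU].

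**Lemma 4.3.** *If $A$ is solid for $s,t$, then $A$ maps to a local aic domain $B$ in which $s,t$ is a regular sequence and $\mathfrak m_B=\sqrt{(s,t)}$.*

*Proof.* By Zorn's lemma there is an ideal $I$ that is maximal among those with $A/I$ solid. It is prime: if $ab\in I$, then one of $A/(I,a)$ and $A/(I,b)$ is solid.

The domain $A'=(A/I)^+$ is solid. So is the aic domain $A''=A'[1/s]\cap A'[1/t]$, since it has the same open subscheme $D(s)\cup D(t)$. In particular $(s,t)A''\ne A''$. If $ta=sb$ in $A''$, then $a/s=b/t\in A''$, so $s,t$ is a regular sequence. Now localize at a prime minimal over $(s,t)$. ∎

**Lemma 4.4.** *Let $B$ be as in Lemma 4.3, and let $\widetilde B$ be the normalized blow-up of $(s,t)$ in $\operatorname{Spec}B$. Let $b$ be a closed point of its closed fibre at which $u=t/s$ is regular, and let $a\in B$ lift the value of $u$ at $b$. Then $O=\mathcal O_{\widetilde B,b}$ is solid for $s,u-a$.*

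*Proof.* Replacing $t$ by $t-as$, we may assume that $a=0$. We have $B[u]=B[U]/(sU-t)$. Let $B_1$ be the henselization of this ring at $(\mathfrak m_B,u)$. Then $s,u$ is a regular sequence in $B_1$. The ring $B_1/s$ is the henselization of $\Lambda[u]$ at the origin, where $\Lambda=B/(s,t)$.

The ring $\Lambda$ is a filtered union of artinian local rings, so $B_1/s$ embeds in $\Lambda[[u]]$. Thus $B_1/s$ is $u$-torsion free and $u$-adically separated. By induction on $n$, the same holds for $B_1/s^n$.

The ring $O$ is henselian and is a localization of an integral extension of $B[u]$. Hence it is integral over $B_1$. It therefore suffices to show that $B_1/\mathfrak q$ is solid, where $\mathfrak q=\ker(B_1\to O)$.

The ring $B_1[1/s]$ is ind-étale over the normal domain $B[1/s]$, and $\mathfrak q\cap B=0$. So $\mathfrak q[1/s]$ is generated by idempotents. Hence $\mathfrak q$ is the filtered union of the ideals
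$$I_\varepsilon=\{x\in B_1:\varepsilon x=0\},$$
where $\varepsilon$ runs through the idempotents of $B_1[1/s]$ that map to $1$ in $O[1/s]$. It remains to show that each $B_1/I_\varepsilon$ is solid.

Choose $n$ with $z=s^n\varepsilon\in B_1$. Its image in $O$ is $s^n$, so $z\notin s^{n+1}B_1$. By separatedness, $z\notin(s^{n+1},u^m)$ for some $m$. Since $s,u$ is a regular sequence, the class
$$\big[z/s^{n+1}u^m\big]\in H^2_{(s,u)}(B_1)$$
is nonzero. It lies in the image of the map induced by multiplication by $z$ from $B_1/I_\varepsilon$ to $B_1$. So $H^2_{(s,u)}(B_1/I_\varepsilon)\neq0$. ∎

*Proof of Proposition 4.1.* Put $d=\dim R$. If $d\le1$, then $E$ is a point, and $C$ is nonempty by going-down for $R\to B_0$. So assume $d\ge2$. Then $E$ is a Cartier divisor of pure dimension $d-1$.

*Step 1: a generic surface.* Embed $P$ in a projective space over $R$. Let $\lambda$ be the indeterminate coefficients of $d-2$ linear forms, and put $R(\lambda)=R[\lambda]_{\mathfrak mR[\lambda]}$. Let $\Sigma\subseteq P_{R(\lambda)}$ be the zero scheme of these forms, and let $\Delta$ be its closed fibre.

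The scheme $\Sigma$ is a localization of a vector bundle over $P$. So it is normal, integral and flat over $P$. The generic linear section $\Delta$ of $E$ has pure dimension one. We will use three properties of the morphism $\Delta_{\kappa(\lambda)}\to E_\kappa$:

- It is flat.
- Its base change to an irreducible $E_\kappa$-scheme is irreducible or empty.
- Its image contains all points of codimension at most one, since their closures have dimension at least $d-2$.

Let $S$ be the localization of $\Gamma(\Sigma,\mathcal O)$ at a maximal ideal, and let $\Sigma_S$ be the corresponding localization of $\Sigma$. Over $K$, the map $\Sigma\to\operatorname{Spec}R(\lambda)$ is a closed immersion. So $\Sigma_S\to\operatorname{Spec}S$ is projective and birational. The ring $S$ is an excellent normal local domain dominating $R$, and it has dimension two by the dimension formula.

The map $\Sigma_S\to\operatorname{Spec}S$ is an isomorphism off the closed point. It is therefore dominated by the blow-up of an $\mathfrak m_S$-primary ideal [Sta, 081T]. Some power of that ideal has a reduction $(s,t)$ with two generators. So the normalized blow-up $\Sigma'$ of $(s,t)$ dominates $\Sigma_S$.

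Localize $B_0\otimes_RS$ at a prime minimal over $\mathfrak m_S$. The result is faithfully flat over $S$, hence solid for $s,t$. It has a single prime over $\mathfrak m_S$. By flatness, that prime lies over the generic point of $\operatorname{Spec}(\kappa\otimes_kk(\lambda))$.

Map this ring to a ring $B$ as in Lemma 4.3. The residue field $\Omega$ of $B$ then contains $\kappa(\lambda)$. The map $S\to B$ is injective, because $B$ is solid and the punctured spectrum of a proper quotient of $S$ is affine.

*Step 2: a spread covering over the surface.* The scheme $\widetilde B$ of Lemma 4.4 maps to $\Sigma'$, and hence to $Y\times_RP$. The latter map lifts to $\overline Y$. Indeed, it lifts at the generic point by hypothesis, and the lift extends by normality.

Put $\Delta'=\Sigma'\otimes_S\Omega$, a connected curve finite over $\mathbb P^1_\Omega$. The closed fibre of $\widetilde B$ is integral over $\mathbb P^1_\Omega$. So its image $\Gamma'$ in $C\times_{E_\kappa}\Delta'$ is closed and nonempty.

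We claim that $\Gamma'$ is a spread covering of $\Delta'$. There is nothing to check over the generic points of $\Delta'$. Let $b,u,a,O$ be as in Lemma 4.4, exchanging $s$ and $t$ if necessary, and let $e\in\Delta'$ be the image of $b$. It suffices to show that
$$\operatorname{Spec}(O/\mathfrak m_BO)\to\Delta'_{(e)}$$
is surjective. Note that $\sqrt{\mathfrak m_BO}=\sqrt{sO}$.

Suppose first that the value of $u$ is transcendental over the residue field of $S$. Then $\Delta'_{(e)}$ is irreducible. Since $O$ is solid, $D(s)\cup D(u-a)\ne D(s)$ in $\operatorname{Spec}O$. So there is a point with $s=0$ and $u\ne a$. It maps to the generic point of $\Delta'_{(e)}$.

Otherwise $e$ lies over a closed point of $\Sigma'$. Let $O'$ be the strict henselization of $\Sigma'$ there. The components of $\Delta'_{(e)}$ correspond to the minimal primes $\mathfrak p$ of $sO'$, and
$$\sqrt{\mathfrak m_{O'}O}=\sqrt{(s,u-a)}.$$
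The completion of $O'$ is a domain of dimension two. By the Hartshorne–Lichtenbaum theorem [Har, Theorem 3.1], $\operatorname{Spec}O'\setminus V(\mathfrak p)$ is affine. Since $O$ is solid, the preimage of this open set is not all of $D(s)\cup D(u-a)$. So $O$ has a prime over $\mathfrak p$. This proves the claim.

By Lemma 3.3, the image $\Gamma$ of $\Gamma'$ in $C\times_{E_\kappa}\Delta_\Omega$ is a spread covering of a connected component of $\Delta_\Omega$.

*Step 3: points of codimension at most one.* Let $C'$ be the closure of the image of $\Gamma$ in $C$. Every irreducible component of $\Gamma$ dominates a component of $\Delta_\Omega$. Hence it is a component of $C_1\times_{E_\kappa}\Delta_\Omega$, where $C_1$ is a component of $C$ that dominates a component of $E_\kappa$. It therefore surjects onto the irreducible scheme $C_1\times_{E_\kappa}\Delta_{\kappa(\lambda)}$.

The scheme $C'$ is the union of these $C_1$. It follows that every point of $C'$ over a point of codimension at most one in $E_\kappa$ lifts to $\Gamma$. Since $\Delta_\Omega\to E_\kappa$ is flat, it is surjective on strict localizations. So $C'$ is spread at all such points.

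*Step 4: the remaining points.* Let $c$ be any geometric point of $C'$, with image $e$ in $E_\kappa$. Let $\tau$ be a transcendence basis of $\kappa/k$. The scheme $(E_\kappa)_{(e)}$ is homeomorphic to a principal divisor in a strict localization of $P_{R(\tau)}$. That strict localization is excellent and normal, so its completion is a domain. By Grothendieck's connectedness theorem [SGA2, XIII, 2.1], $(E_\kappa)_{(e)}$ is connected in codimension one.

The image of $C'_{(c)}$ in $(E_\kappa)_{(e)}$ is closed and contains an irreducible component. By Step 3, whenever it contains a point of codimension one, it contains every component through that point. So it is everything.

Thus $C'$ is spread at every point. It is nonempty and $E_\kappa$ is connected, so it is a spread covering. ∎

**Remark 4.5.** A flat algebra need not have quasi-sections at finite level. Let $R=\mathbb C[[x,y]]$ and $S=R[z]/(x^3+y^3+z^3)$. The algebra
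$$A=S[a,b]/(z^2-ax-by)$$
is solid for $x,y$. This is the standard example $z^2\in(x,y)^*$ from tight closure theory (see [Hoc]). By Lemma 4.3, $A$ maps to a faithfully flat $R$-algebra. But it maps to no finite extension of $R$, because $z^2\notin(x,y)S$ and $S$ is a direct summand of each of its finite extension domains.

## 5. The Proof of Theorem 1.1

**5.1.** Let $X$ be an excellent affine scheme and $B$ a faithfully flat $\mathcal O(X)$-algebra. Let $\operatorname{Spec}B\to Y$ be an $X$-morphism to an affine $X$-scheme of finite type. Unadorned products are taken over $X$.

Fix an $r$-chain $c=(A^c_r\to\dots\to A^c_0)$ in $X$. For $Z$ affine and of finite type over $X$, let $\mathcal F(Z)$ be the space of $\mathbb Q$-valued functions on the fibre of $\mathrm{Ch}_r(Z)$ over $c$. Most of this section is devoted to the following statement.

**Proposition 5.2.** *The complex $\mathcal F(Y^{\bullet+1})$ is a resolution of $\mathcal F(X)=\mathbb Q$.*

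**Recollection 5.3.** Let $V\to S$ be a dominant projective morphism of integral excellent schemes of finite dimension, with geometrically irreducible generic fibre. By [dJ, Theorem 5.9], there are projective alterations $V'\to V$ and $S'\to S$ and a compatible morphism $V'\to S'$ that is a composite of semistable curves with smooth generic fibres. In relative dimension zero one takes $V'=S'=V$.

A semistable curve with smooth generic fibre over a normal integral noetherian scheme is again normal and integral.

**Construction 5.4.** Let $x_i\in X$ be the image of the generic point of $\operatorname{Spec}A^c_i$. For a finite extension $K_i$ of $\kappa(x_i)$ in $\operatorname{Frac}A_i^c$, let $R_i$ be the localization of $A_i^c\cap K_i$ at the kernel of its map to $A^c_{i-1}$. For $i=0$, put $R_0=K_0$. These are excellent normal local domains.

By descending induction on $i$, we choose $K_i$, a model $P_i$ over $R_i$, and finitely many proper morphisms $Y_{ij}\to Y\times P_i$ with the following properties.

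- **(a)** For $i<r$, the field $K_i$ contains the residue field $k_{i+1}$ of $R_{i+1}$.
- **(b)** Let $V_{ij}$ be the irreducible components of the closure of the image of $\operatorname{Spec}(B\otimes K_i)$ in $Y_{K_i}$. Then the generic fibre of $Y_{ij}\to P_i$ is an alteration of $V_{ij}$.
- **(c)** If $N$ is normal, integral, noetherian and dominant over $P_i$, then so is $N\times_{P_i}Y_{ij}$.

To do this, first take $K_i$ so large that (a) holds and the $V_{ij}$ are geometrically integral. Apply Recollection 5.3 to their closures in a projective compactification of $Y_{R_i}$. Then enlarge $K_i$ and choose a model $P_i$ that maps to all the resulting alterations of the base. Finally, pull the towers of curves back to $P_i$ and restrict them over $Y$.

Let $\overline Y_{ij}$ be the Stein factorization of $Y_{ij}\to Y\times P_i$. By ascending induction we now select one index $j$ for each $i$. We write $Y_i$ and $\overline Y_i$ for the selected schemes, and $F_i$ for the function field of $Y_i$. By (c), the extension $F_i/K_i$ is regular.

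Select $Y_0$ arbitrarily, and suppose that $Y_{i-1}$ has been selected. By (b), its generic point maps to a point of $Y_{k_i}$ that is the image of a minimal prime of $B\otimes k_i$. Let $B_0$ be the localization of $B\otimes R_i$ at that prime. Apply Proposition 4.1 to $B_0$ and $\coprod_j\overline Y_{ij}$.

A connected component of the resulting spread covering lies over a single index $j$, which we select. After extending scalars, we obtain a closed subscheme
$$C_i\subseteq\overline Y_i\times_{Y_{R_i}}\operatorname{Spec}F_{i-1}$$
that is a spread covering of $P_i\otimes_{R_i}F_{i-1}$.

**Definition 5.5.** Let $\gamma$ be a chain in $Z$ over $c$. A *marking* of $\gamma$ is a family of embeddings $K_i\to\Omega_i$ over $X$ with the following property. For $i\geq1$ they induce local maps $R_i\to T_i$, whose maps on residue fields are the composites $k_i\subseteq K_{i-1}\to\Omega_{i-1}$.

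The set of markings is finite and nonempty. Since $K_i$ is algebraic over $\kappa(x_i)$, the markings of $\gamma$ correspond bijectively to those of its image under any $X$-morphism $Z\to Z'$.

**Construction 5.6.** Let $\gamma$ be a marked chain and $J$ a finite set. Put
$$M_i=\operatorname{Frac}\big(\Omega_i\otimes_{K_i}F_i^{\otimes_{K_i}J}\big).$$
Choose algebraic closures $\overline M_i$ and put $G_i=\operatorname{Aut}(\overline M_i/M_i)$.

Fix $i\geq1$. The ring $T_i$ is the filtered union of the normal local subrings $T$ that it dominates and that are essentially of finite type over $R_i$. For such a ring $T$, let $P_T$ be the normalization of the component of $P_i\otimes_{R_i}T$ that dominates $\operatorname{Spec}T$. The fibre $W_T=P_T\otimes_T\Omega_{i-1}$ is connected by Zariski's main theorem.

Pull $C_i$ back to a spread covering of $(W_T)_F$, where $F=\operatorname{Frac}(\Omega_{i-1}\otimes_{K_{i-1}}F_{i-1})$. Form the $M_{i-1}$-scheme $C_{T,J}$ as in 3.5, and define
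$$\overline L_i=\varprojlim_T\pi_0\big(C_{T,J}\otimes\overline M_{i-1}\big),\qquad L_J(\gamma)=\prod_{i=1}^r\overline L_i/G_{i-1}.$$
Every connected component of a spread covering surjects onto its connected base. So the sets in the limit have cardinality bounded independently of $T$, and $\overline L_i$ is finite.

The set $L_J(\gamma)$ is functorial for isomorphisms of marked chains, for morphisms $Z\to Z'$, and for restriction along injections $J'\to J$. The set $L_\emptyset(\gamma)$ is a point.

The functions on $\overline L_i/G_{i-1}$ form the filtered colimit of the spaces $H^0(C_{T,J})$. By Proposition 3.6, the complex
$$0\to\mathbb Q\to\mathbb Q^{L_{[0]}(\gamma)}\to\mathbb Q^{L_{[1]}(\gamma)}\to\cdots\tag{5.6.1}$$
is therefore exact.

**Lemma 5.7.** *Every pair $(\gamma,l)$ with $l\in L_J(\gamma)$ determines a finitely supported, $\mathbb Q$-valued probability measure $\mu_{\gamma,l}$ on the classes of chains in $Z\times Y^J$ over $\gamma$. These measures are compatible with isomorphisms of pairs, with morphisms $Z\to Z'$, and with injections $J'\to J$.*

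*Proof.* For $i\ge1$, let $N_i$ and $O_i$ be the integral closures of $T_i\otimes_{\mathcal O(X)}\mathcal O(Y^J)$ in $M_i$ and in $\overline M_i$, respectively. By (b), $N_i$ has fraction field $M_i$.

For $T$ as above, let $V_T$ be the fibre product over $P_i$ of $P_T$ and $J$ copies of $Y_i$. It is normal and integral by (c), and it is proper over $\operatorname{Spec}T\times Y^J$. Therefore
$$N_i=\varinjlim_T\Gamma(V_T,\mathcal O).$$

Consider the fibre of $V_T$ over the point $\operatorname{Spec}\overline M_{i-1}\to\operatorname{Spec}T\times Y^J$. The morphism $Y_i\to\overline Y_i$ is proper with geometrically connected fibres. So each component of $C_{T,J}\otimes\overline M_{i-1}$ has a nonempty connected proper preimage in this fibre. Global functions on $V_T$ take a constant value on that preimage. Hence every element of $\overline L_i$ gives a homomorphism $N_i\to\overline M_{i-1}$ of $\mathcal O(Z\times Y^J)$-algebras.

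Write $l=(l_i)$. Let $H_i$ be the set of homomorphisms $O_i\to\overline M_{i-1}$ that extend one of those attached to the orbit $l_i$. Since $N_i$ is normal, $H_i$ is a profinite homogeneous space under $G_{i-1}\times G_i$, with finitely many $G_i$-orbits. Give it its invariant probability measure.

Construction 2.2 gives a map
$$H_1\times\dots\times H_r\longrightarrow\mathrm{Ch}_r(Z\times Y^J)$$
whose image lies over $\gamma$. This map is constant on the orbits of $\prod G_i$, acting by $h_i\mapsto g_{i-1}h_ig_i^{-1}$. There are finitely many orbits, as one sees by using $G_1,\dots,G_r$ in turn. They are closed, hence clopen, and so they have rational measure. We define $\mu_{\gamma,l}$ as the image of the product measure.

Given $Z\to Z'$ and $J'\to J$, denote the corresponding objects by primes. The extension $M_i/M'_i$ is regular, since it is obtained by base change from an extension of the algebraically closed field $\Omega'_i$. So $G_i\to G'_i$ is surjective. Restriction $H_i\to H'_i$ is equivariant, and hence it preserves the invariant measures. It also commutes with Construction 2.2. This proves the compatibilities. ∎

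*Proof of Proposition 5.2.* For $n\ge-1$, let $\mathcal G^n(Z)$ be the space of functions on the isomorphism classes of pairs $(\gamma,l)$, where $\gamma$ is a marked chain in $Z$ and $l\in L_{[n]}(\gamma)$.

The complex
$$0\to\mathcal G^{-1}(Z)\to\mathcal G^0(Z)\to\mathcal G^1(Z)\to\cdots$$
is the product over $\gamma$ of the $\operatorname{Aut}\gamma$-invariants of (5.6.1). In any bounded range of degrees, $\operatorname{Aut}\gamma$ acts through a finite quotient. So the complex is exact.

Integration against the measures of Lemma 5.7 gives maps
$$\theta\colon\mathcal F(Z\times Y^{n+1})\to\mathcal G^n(Z),\qquad n\ge-1,$$
which are natural in $Z$ and commute with the differentials. For $n=-1$, averaging over markings gives a natural retraction $\rho\colon\mathcal G^{-1}(Z)\to\mathcal F(Z)$ of $\theta$.

Now take $Z=Y^{m+1}$ and form total complexes over $m,n\ge0$. We obtain
$$\Theta\colon\operatorname{Tot}\mathcal F(Y^{m+1}\times Y^{n+1})\longrightarrow\operatorname{Tot}\mathcal G^n(Y^{m+1}).$$
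By the exactness above, the augmentation from $\mathcal G^{-1}(Y^{\bullet+1})$ to the target is a quasi-isomorphism. Because of $\rho$, the composite $\Theta\circ\mathrm{pr}_1^*$ is therefore injective on the cohomology of $\mathcal F(Y^{\bullet+1})$.

On the other hand, $Y\times Y^{n+1}\to Y^{n+1}$ has a section for every $n\ge0$. So $\mathrm{pr}_2^*$ is a quasi-isomorphism from $\mathcal F(Y^{\bullet+1})$ to the source of $\Theta$. By naturality, $\Theta\circ\mathrm{pr}_2^*$ factors through the complex $\mathcal G^{\ge0}(X)$, which is a resolution of $\mathcal G^{-1}(X)$. Thus $\Theta$ vanishes on $H^q$ for $q>0$, and we conclude that
$$H^q\big(\mathcal F(Y^{\bullet+1})\big)=0\qquad(q>0).$$

For a $0$-cocycle $\omega\in\mathcal F(Y)$, the same argument shows that $\theta\omega\in\mathcal G^{-1}(Y)$ is pulled back from $\mathcal G^{-1}(X)$. Applying $\rho$ shows that $\omega$ is constant. Finally, $\mathcal F(X)\to\mathcal F(Y)$ is injective, since Lemma 5.7 with $Z=X$ produces a chain in $Y$ over $c$. ∎

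*Proof of Theorem 1.1.* Universal cohomological descent is Zariski local on the base, and it passes from a composite $Y'\to Y\to X$ to $Y\to X$ [Del, 5.3.5]. So we may assume that $X$, $X'$ and $Y=\operatorname{Spec}B$ are affine. Below we use that étale cohomology commutes with limits of affine schemes, and that totalization of complexes in nonnegative degrees commutes with filtered colimits.

First let $X'=X$ and $F=\mathbb Q$. Write $Y$ as a cofiltered limit of affine $X$-schemes $Y_\alpha$ of finite type. Take the product of Proposition 5.2 over all $r$-chains $c$. This shows that $\mathcal C^r(Y_\alpha^{\bullet+1})$ resolves $\mathcal C^r(X)$ for every $r$. By Proposition 2.3, descent holds for $\mathbb Q$ along each $Y_\alpha\to X$, and hence along $f$.

Descent holds for torsion sheaves by [BM, Theorem 5.4]. The sequence $0\to\mathbb Z\to\mathbb Q\to\mathbb Q/\mathbb Z\to0$ then gives it for every finitely generated constant sheaf $M$.

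Let $p\colon Z\to X$ be finite. The preceding argument applies to the excellent scheme $Z$. Since $p_*$ is exact and commutes with base change, descent holds for $p_*M$. Every constructible sheaf of $\mathbb Z$-modules embeds in a finite sum of such sheaves [SGA4, IX, 2.14], and so it has a right resolution by such sums. This proves descent for constructible sheaves on $X$. The same holds on every affine $X$-scheme of finite type, since these are excellent.

In general, $F$ is a filtered colimit of constructible sheaves on $X'$. Each of these is pulled back from a finite type approximation of $X'$ [SGA4, IX, §2]. Passing to the limit completes the proof. ∎

## 6. Derived Categories and Homotopy Types

**Recollection 6.1.** Étale sheaves of sets satisfy effective descent along fpqc coverings of qcqs schemes (see [HS, Theorem 5.4]). The same therefore holds for abelian sheaves. It also holds for torsors under a sheaf of groups, since being a torsor can be checked on stalks.

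*Proof of Corollary 1.2.* Write $f_n\colon Y'_n\to X'$ for the projections.

For (1), pullback has the right adjoint $\operatorname{Tot}Rf_{\bullet*}$, and both functors are left t-exact. It therefore suffices to check that the unit and counit are equivalences on objects concentrated in degree zero. For the unit this is Theorem 1.1, applied to all étale $X'$-schemes. By Recollection 6.1, every object of $\operatorname{Tot}D^+(Y'_{\bullet,\text{ét}},\mathbb Z)$ in degree zero is a pullback, so the counit is an equivalence as well.

For (2), we show that
$$\mathcal H\to\operatorname{Tot}f_{\bullet*}f_\bullet^*\mathcal H$$
is an equivalence for every $n$-truncated étale sheaf of spaces $\mathcal H$ on $X'$. For $n=0$ this is Recollection 6.1.

For $n\ge1$, the statement holds for $\tau_{\le n-1}\mathcal H$ by induction. Both sides preserve fibre products and commute with étale localization. So it suffices to treat the fibres of $\mathcal H\to\tau_{\le n-1}\mathcal H$ over local sections. These are locally of the form $K(A,n)$ for a sheaf of groups $A$. The case $n=1$ is descent for torsors, and the case $n\ge2$ is Theorem 1.1.

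Taking global sections of constant sheaves now gives (2). ∎
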